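\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Quantum Codes with Square-Root Check Weight and Nearly Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum codes built from finite projective planes have checks of weight about $n^{1/2}$, minimum distance of order $n^{1/2}$, and redundancy $n-K$ of order $n^{0.79}$. Codes with bounded check weight now reach linear distance, but their redundancy is necessarily linear in $n$. Homological products of two codes of equal length need redundancy of order $(nD)^{1/2}$ to reach distance $D$. This paper constructs binary CSS codes of every large length $n$ and every distance $n^{1/2}\le D<n/\log^{17}n$ whose check weights and qubit degrees are at most $n^{1/2}$ and whose redundancy is at most $D\log^{17}n$. This meets the quantum Singleton bound up to the logarithmic factor.
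\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{parse} parity checks go back to Gallager \cite{Gal62}, and Kou \emph{et al.} \cite{KLF01} showed that finite geometries supply them for codes of very high rate. In a quantum code the checks must also commute \cite{CS96,Ste96}, which sparse checks chosen at random do not. Farinholt \cite{Far12} made the lines of the plane $PG(2,2^s)$ commute by appending one all-ones column to their incidence matrix. The result is an $[[n,K,D]]$ code with
\begin{equation}\label{Eq:plane}
n=4^s+2^s+2,\quad n-K=2\cdot3^s+2,\quad D=2^s+2,
\end{equation}
and with checks of weight $2^s+2$. Three further families in \cite{Far12} have parameters of the same orders. Thus checks of weight about $\sqrt n$ give distance about $\sqrt n$, while the \emph{redundancy} $n-K$ is only of order $n^{\log_43}\approx n^{0.79}$.

Most later progress concerns codes of fixed rate. With checks of bounded weight, the distance $\sqrt n$ of Tillich and Z\'emor \cite{TZ14} was raised to linear distance \cite{PK22,LZ22}, and Mittal \emph{et al.} \cite{MSTW26} recently approached the Gilbert--Varshamov bound. Bounded weight, however, forces linear redundancy \cite{Wei26}. Mahdavifar \cite{Mah26} obtains redundancy $O(n/\log\log n)$ and distance $\Omega(n^{1/4})$ with polylogarithmic weight. At weight $O(\sqrt n)$, Bravyi and Hastings \cite{BH14} obtained linear distance from the homological product of two codes of length $\sqrt n$, and Golowich and Guruswami \cite{GG24} made this explicit. If the larger redundancy of the two factors is $\rho$, that product has redundancy at least $\rho\sqrt n$ and distance at most $(\rho+1)^2$. Hence it needs $n-K=\Omega(\sqrt{nD})$, whereas the Singleton bound only asks for $n-K\ge2(D-1)$.

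Here this gap is closed up to a logarithmic factor. For every $D\ge\sqrt n$ we obtain redundancy $D\log^{17}n$ with checks of weight at most $\sqrt n$ (Theorem \ref{Thm:main}). At the distance in \eqref{Eq:plane}, the redundancy falls from $n^{0.79}$ to $n^{1/2+o(1)}$. At the redundancy in \eqref{Eq:plane}, the distance rises from $n^{1/2}$ to more than $n^{0.79}$, where the product above cannot exceed $n^{0.59}$. Both new exponents are optimal. We know of no earlier binary stabilizer codes with such checks that reach the optimal exponent for $D=n^\gamma$ with $1/2<\gamma<1$.

Several ingredients are borrowed. The checks on the data are tensor products of matrices of complementary sizes, as in generalized tensor product codes \cite{IF81} (see \cite{FLHC16} for quantum tensor product codes). They are made to commute by extra qubits, as in entanglement-assisted coding \cite{BDH06,Fuj10}, and the extra qubits are protected by a second code, as proposed by Lai and Brun \cite{LB12}. Used directly, that proposal attaches a logical operator of weight at least $D$ to a check, so it stops at $D=\sqrt n$. The new step is a protecting code that deliberately has light logical operators, but only of a restricted shape, together with a proof that errors of this shape are harmless. The protecting code is a homological product. Its analysis uses the Polishchuk--Spielman lemma \cite{PS94} for Reed--Solomon codes of unequal rates, an idea taken from \cite{GG24}.

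Section \ref{CSS} recalls CSS codes and their products. Section \ref{Classical} prepares the classical matrices and codes, and Section \ref{Blocks} builds the protecting codes from them. The quantum codes and their parameters are given in Section \ref{Quantum}.

\section{CSS Codes and Their Products}\label{CSS}

Throughout, $\F=\F_{2^m}$ and logarithms are to base 2. The weight $|v|$ of a vector or matrix is its number of nonzero entries. The dot product of two matrices is taken entry by entry.

\subsection{CSS Codes}
A \emph{CSS code} of length $n$ over $\F$ is given by matrices $H_X,H_Z$ with $n$ columns and $H_XH_Z^T=0$. Their rows are the \emph{checks}, and their row spaces are denoted $S_X,S_Z$. An \emph{$X$-cycle} is a vector of $S_Z^\perp$. It is \emph{trivial} if it lies in $S_X$, and two $X$-cycles are \emph{equivalent} if their sum is trivial. The same terms apply with $X$ and $Z$ exchanged. The dimension is $K=n-\dim S_X-\dim S_Z$, and the minimum distance is the least weight of a nontrivial cycle of either type. \emph{Logical bases} are $K\times n$ matrices $\Lambda_X,\Lambda_Z$ whose rows are $X$-cycles and $Z$-cycles, respectively, with $\Lambda_X\Lambda_Z^T=I$. They always exist. The code is \emph{$w$-sparse} if all rows and columns of $H_X$ and $H_Z$ have weight at most $w$.

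A $w$-sparse $[[n,K,D]]$ code over $\F$ yields an $mw$-sparse binary $[[mn,mK,\ge D]]$ code. To see this, expand $X$-vectors in a basis $\omega_1,\dots,\omega_m$ of $\F$ over $\F_2$, expand $Z$-vectors in the trace-dual basis, and replace each check $h$ by $\omega_1h,\dots,\omega_mh$. Cycles correspond to cycles, trivial ones to trivial ones, and no weight decreases.

\subsection{Bounds on the Redundancy}
A binary $[[n,K,D]]$ stabilizer code with $K\ge1$, $D\ge2$ and generators of weight at most $w$ satisfies
\begin{equation}\label{Eq:lower}
n-K\ge2(D-1)\quad\text{and}\quad n-K\ge2n/w.
\end{equation}
The first inequality is the quantum Singleton bound \cite{Rai99}, and the second is proved in \cite{Wei26}.

\subsection{Homological Products}
Let $\mc H$ and $\mc E$ be CSS codes of lengths $n_1$ and $n_2$, with check matrices $H_X,H_Z$ and $E_X,E_Z$ of full row rank. Vectors of the product $\mc H\otimes\mc E$ \cite{AC19} are triples of matrices $(u,u',u'')$, where $u$ is $n_1\times n_2$. Its $X$-checks and $Z$-checks are, respectively,
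\begin{align*}
&(H_X^Ty+y'E_X,\ H_Zy',\ yE_Z^T),\\
&(H_Z^Tz+z'E_Z,\ zE_X^T,\ H_Xz'),
\end{align*}
where the pair of matrices $(y,y')$, or $(z,z')$, has a single entry 1 and is otherwise zero. The product has length at most $2n_1n_2$ and is $(n_1+n_2)$-sparse. A triple is an $X$-cycle exactly when
\begin{equation}\label{Eq:cycle}
H_Zu=u'E_X\quad\text{and}\quad uE_Z^T=H_X^Tu''.
\end{equation}

We will twice use the following observation. If a matrix $u$ maps $\ker E_X$ into a subspace $C$, then
\begin{equation}\label{Eq:split}
u=u_1+y'E_X,\ \text{with all columns of $u_1$ in $C$}.
\end{equation}
Indeed, take $u_1=u\Pi$ for a projection $\Pi$ onto $\ker E_X$. Then $u+u_1$ vanishes on $\ker E_X$.

\begin{proposition}\label{Prop:product}
Let $(u,u',u'')$ be an $X$-cycle of $\mc H\otimes\mc E$. For each $Z$-cycle $\zeta$ of $\mc E$, the vector $u\zeta$ is an $X$-cycle of $\mc H$, and it is trivial if $\zeta$ is. If $u\zeta$ is trivial for every $\zeta$, then $(u,u',u'')$ is trivial. The same holds with $X$ and $Z$ exchanged.
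\end{proposition}
\begin{proof}
The first claim follows from \eqref{Eq:cycle}. For the second, \eqref{Eq:split} gives $u=H_X^Ty+y'E_X$, so after adding $X$-checks we may assume $u=0$. Then \eqref{Eq:cycle} and full row rank give $u'=u''=0$.
\end{proof}

\section{Sparse Matrices and Reed--Solomon Codes}\label{Classical}

Let $q$ be a sufficiently large integer, let $|\F|\ge q^2$, and put $L=400\lceil\log q\rceil$. Let $d_0$ be a power of 4 with
\begin{equation}\label{Eq:range}
d_0^2\ge2^{11}Lq\quad\text{and}\quad Ld_0\le q/4.
\end{equation}
For every integer $\ell$ put $d_\ell=4^\ell d_0$ and $\alpha_\ell=Ld_\ell$, so that $d_\ell d_{-\ell}=d_0^2$. Let $\lambda$ be least with $d_{\lambda-1}\ge q$. Then $\lambda\ge2$ and $4q\le d_\lambda<16q$. The integers $-\lambda,\dots,\lambda$ are called \emph{levels}. There are at most $L$ of them, and the sum of their $\alpha_\ell$ is less than $q^2$. Finally put $\kappa=d_{-\lambda}/(32L)$, so that
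\begin{equation}\label{Eq:kappa}
4\le\frac{d_0^2}{512Lq}\le\kappa\le\frac{d_0^2}{128Lq}.
\end{equation}

Two estimates will be used for independent bits, each equal to 1 with probability at most $1/2$, whose expectations add up to $\mu$. Their sum exceeds $2\mu$ with probability at most $e^{-\mu/3}$ (Chernoff's bound), and
\begin{equation}\label{Eq:parity}
\Pr[\text{the sum is even}]\le\tfrac12(1+e^{-2\mu})\le e^{-\min(\mu,1)/2}.
\end{equation}

\subsection{Sparse Parity Checks, $G_\ell$}
Each level $\ell$ will carry a binary $\alpha_\ell\times q$ matrix $G_\ell$. Given these, call $v\in\F^q$ \emph{$i$-admissible} if
\[
v=v_0+\sum_jG_j^T\tau_j,
\]
where $j$ runs over the levels of parity opposite to $i$, $|v_0|\le d_i$, and $|\tau_j|\le2\kappa$ for $j>i$. The $\tau_j$ with $j<i$ are unrestricted.

\begin{proposition}\label{Prop:G}
The matrices $G_\ell$ can be chosen so that:
\begin{itemize}
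\item[G1)] The rows of $G_\ell$ have weight at most $2Lq/d_\ell$, and its columns have weight at most $2L^2$.
\item[G2)] If $v$ is $i$-admissible and $G_iv=0$, then $v=0$.
\item[G3)] If $\sum_jG_j^T\tau_j=0$, summed over all levels, and $|\tau_j|\le2\kappa$ for $j>0$, then every $\tau_j$ is zero.
\end{itemize}
\end{proposition}
\begin{proof}
Let the entries be independent, those of $G_\ell$ being 1 with probability $L/d_\ell$. This lies between $L/(16q)$ and $1/2$. Each row and column has expected weight at least $L/16$, so by Chernoff's bound G1 fails with probability $o(1)$. It suffices to prove G2 and G3 for binary vectors, since taking coordinates in a basis of $\F$ over $\F_2$ enlarges no support.

For G2, fix the matrices of parity opposite to $i$. The number of binary $i$-admissible vectors is at most
\[
q^{2d_i}\cdot2^{\alpha_i/3}\cdot q^{4\kappa L}\le q^{3d_i}2^{\alpha_i/3}\le e^{\alpha_i/4},
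\]
where the three factors count $v_0$, the $\tau_j$ with $j<i$, and the $\tau_j$ with $j>i$. By \eqref{Eq:parity}, a vector of weight $h$ lies in $\ker G_i$ with probability at most $\max(e^{-L^2h/2},e^{-\alpha_i/2})$. So G2 fails at level $i$ with probability at most $\sum_{h\ge1}q^he^{-L^2h/2}+e^{-\alpha_i/4}=o(1/L)$.

For G3, a family $(\tau_j)$ of total weight $h$ gives the sum zero with probability at most $\max(e^{-Lh/32},e^{-q/2})$, again by \eqref{Eq:parity}. There are at most $q^{2h}$ families of weight $h$. By \eqref{Eq:range}, there are at most $2^{4\alpha_0/3}q^{4\kappa L}\le2^{2\alpha_0}\le2^{q/2}$ permitted families in all. So G3 also fails with probability $o(1)$.
\end{proof}

\subsection{Spreading Matrices, $\Gamma_\ell$}

\begin{proposition}\label{Prop:Gamma}
For each level $\ell$ and each integer $a$ with $\alpha_\ell\le a\le\alpha_\lambda$, there is a binary $\alpha_\ell\times8a$ matrix $\Gamma_\ell$ with row weights at most $32a/\kappa$, column weights at most $4\alpha_\ell/\kappa$, and the following property. For every set $R$ of at most $a$ coordinates, the vectors $\tau\in\F^{\alpha_\ell}$ with $\Gamma_\ell^T\tau$ supported on $R$ are all supported on one set of at most $\kappa$ coordinates.
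\end{proposition}
\begin{proof}
Let each entry be 1 independently with probability $2/\kappa$. Since $\alpha_\ell/\kappa\ge32L^2$, the weight bounds hold with probability $1-o(1)$. If $\tau$ is binary and $|\tau|>\kappa/2$, then by \eqref{Eq:parity} each entry of $\Gamma_\ell^T\tau$ is 1 with probability at least $0.39$. Hoeffding's inequality gives $\Pr[|\Gamma_\ell^T\tau|\le a]\le e^{-a}$. There are at most $2^a$ such $\tau$, so we may assume that this event occurs for none of them.

For a given $R$, the binary solutions $\tau$ now form a space whose vectors have weight at most $\kappa/2$. The average weight in a binary space is half the size of its support, so the support has size at most $\kappa$. The solutions over $\F$ are spanned by the binary ones.
\end{proof}

\subsection{Reed--Solomon Codes}
A generalized Reed--Solomon (GRS) code of length $n\le|\F|$ and dimension $k$ consists of the values of the polynomials of degree less than $k$ at $n$ distinct points, with each coordinate scaled by a fixed nonzero constant. It has distance $n-k+1$, it takes all values on any $k$ coordinates, and its dual is a GRS code. For $2k<n$, taking $S_X\subset S_Z^\perp$ to be nested Reed--Solomon codes of dimensions $k$ and $n-k$ gives a \emph{quantum Reed--Solomon code} of dimension $n-2k$. For both types, its trivial cycles form a GRS code of dimension $k$ and its cycles form one of dimension $n-k$.

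The next statement is a form of the lemma of Polishchuk and Spielman \cite{PS94}. We include their resultant argument to fix the constants.

\begin{proposition}\label{Prop:PS}
Let $C$ and $S$ be GRS codes of lengths $n_1,n_2$ and dimensions $3n_1/5$, $n_2/4$. Let $u=u_1+u_2$, where the columns of $u_1$ lie in $C$ and the rows of $u_2$ lie in $S$. If $|u|\le n_1n_2/900$, then outside a set of at most $n_2/30$ columns, $u$ agrees with a matrix whose rows lie in $S$.
\end{proposition}
\begin{proof}
After scaling, rows are indexed by points $\xi$ and columns by points $\eta$, the columns of $u_1$ are polynomials in $\xi$, and the rows of $u_2$ are polynomials in $\eta$. Counting coefficients gives a nonzero polynomial $e(\xi,\eta)$, of degrees at most $n_1/30$ and $n_2/30$, that vanishes on the support of $u$. The entrywise products $eu_1$ and $eu_2$ coincide. They are therefore the values of a polynomial $f$ of degrees less than $19n_1/30$ and $17n_2/60$. On each column $f=eu_1$, and on each row $f=eu_2$, as polynomials in one variable.

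We claim that $e$ divides $f$. Assume $f\ne0$ and cancel the greatest common divisor to get coprime $e_1,f_1$. Let $e_1$ have degrees $\mu$ in $\xi$ and $\nu$ in $\eta$, and put $W=\frac{17}{60}\mu n_2+\frac{19}{30}\nu n_1$. Call a row $\xi$ \emph{good} if the leading coefficient of $e$ in $\eta$ does not vanish there. At least $29n_1/30$ rows are good. On a good row, $e_1$ has degree $\nu$ and divides $f_1$, so the Sylvester matrix of $e_1,f_1$ with respect to $\eta$ has corank at least $\nu$ there. If $\nu>0$, the resultant is thus a nonzero polynomial in $\xi$ of degree at most $W$ with a zero of order at least $\nu$ at each good row. Hence $\nu n_1\le30W/29$, and likewise $\mu n_2\le30W/29$. It follows that $W\le\frac{55}{58}W$, so $W=0$ and the claim holds.

Write $f=ep$. On good rows $p=u_2$, and there are more good rows than the degree of $p$ in $\xi$. So $p$ has degree less than $n_2/4$ in $\eta$. Discard the at most $n_2/30$ columns on which $e$ vanishes identically. On the others $u_1=p$, so $u$ agrees there with $p+u_2$, whose rows lie in $S$.
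\end{proof}

\section{Ancilla Blocks}\label{Blocks}

The data will occupy a $q\times q$ array. For a level $\ell$ and an $\alpha_\ell\times\alpha_{-\ell}$ matrix $t$, put
\[
g_\ell(t)=G_\ell^T\,t\,G_{-\ell}\in\F^{q\times q}.
\]
Even levels have \emph{type} $X$ and odd levels have type $Z$. The arrays $g_\ell(t)$ cannot serve as checks by themselves, because
\begin{equation}\label{Eq:pairing}
g_i(t')\cdot g_j(t)=t'\cdot(Mt{M'}^T),
\end{equation}
where $M=G_iG_j^T$ and $M'=G_{-i}G_{-j}^T$. In \cite{Far12} the corresponding products all equal 1, and one extra column cancels them. Here each pair of levels $i,j$ of opposite parity receives a CSS code $\mc B_{ij}=\mc B_{ji}$, called a \emph{block}. It comes with a linear map $\varphi_{ij}$ from $\alpha_j\times\alpha_{-j}$ matrices to cycles of the type of $j$, and with a similar map $\varphi_{ji}$ for level $i$.

\subsection{Construction of the Blocks, $\mc B_{ij}$}
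Let $i$ be odd and $j$ even, and suppose first that $i+j>0$. Put
\[
a=\max(\alpha_i,\alpha_j),\quad b=\min(\alpha_{-i},\alpha_{-j}),\quad N=17a,
\]
so that $ab=L^2d_0^2$. With $\Gamma_i,\Gamma_j$ from Proposition \ref{Prop:Gamma}, let
\[
P=[\,I\mid\Gamma_i\mid0\,],\qquad Q=[\,M^T\mid0\mid\Gamma_j\,],
\]
both padded with zero columns to width $N$. Then $PQ^T=M$.

Let $\mc F$ be a quantum Reed--Solomon code of length $5N$ and dimension $N$, with logical bases $\Lambda_X,\Lambda_Z$. Define a code $\mc H$ of length $N+5N$ by
\begin{align*}
S_X(\mc H)&=\{(x,\Lambda_X^Tx+c): Px=0,\ c\in S_X(\mc F)\},\\
S_Z(\mc H)&=\{(z,\Lambda_Z^Tz+c): Qz=0,\ c\in S_Z(\mc F)\}.
\end{align*}
These spaces are orthogonal, since the dot product of two such vectors is $x\cdot z+x\cdot z=0$. The rows of $[Q|0]$ are $X$-cycles of $\mc H$, and those of $[P|0]$ are $Z$-cycles. An $X$-cycle $(v,v_F)$ of $\mc H$ has the following properties, which are read off from the definition:
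\begin{itemize}
\item[H1)] $v_F$ is an $X$-cycle of $\mc F$.
\item[H2)] If $v_F=0$, then $v\perp\ker Q$, so $v=Q^T\tau$ for some $\tau$.
\item[H3)] If $v_F=0$ and the cycle is trivial, then $v=\Lambda_Zv_F=0$.
\end{itemize}
The same holds for $Z$-cycles, with $P$ in place of $Q$.

The matrix $M'$ has rank $b$. Indeed, let $\ell<\ell'$ be the levels $-i,-j$ in increasing order, so that $\ell<0$. Then $G_\ell^T$ is injective by G3, and $G_{\ell'}$ is injective on its image by G2. Write $M'=UV^T$, where $U$ and $V$ each have $b$ independent columns. Let $\mc E$ be a quantum Reed--Solomon code of length $2b$ and dimension $b$, with logical bases $\Theta_X,\Theta_Z$. We set $\mc B_{ij}=\mc H\otimes\mc E$ and
\begin{align*}
\varphi_{ij}(t)&=([Q|0]^T\,t\,V\Theta_X,\ 0,\ 0),\\
\varphi_{ji}(t')&=([P|0]^T\,t'\,U\Theta_Z,\ 0,\ 0).
\end{align*}
By \eqref{Eq:cycle} and its analogue for $Z$, these are an $X$-cycle and a $Z$-cycle.

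If $i+j<0$, let $\mc B_{ij}$ be a new copy of $\mc B_{-i,-j}$, and put $\varphi_{ij}(t)=\varphi_{-i,-j}(t^T)$ and $\varphi_{ji}(t')=\varphi_{-j,-i}({t'}^T)$.

\subsection{Light Cycles in a Block}

\begin{proposition}\label{Prop:block}
For any two levels $i,j$ of opposite parity:
\begin{itemize}
\item[B1)] $\varphi_{ji}(t')\cdot\varphi_{ij}(t)=g_i(t')\cdot g_j(t)$.
\item[B2)] $\varphi_{ij}(t)=0$ if $i+j>0$ and $tG_{-j}G_{-i}^T=0$, or if $i+j<0$ and $G_iG_j^Tt=0$.
\item[B3)] $\mc B_{ij}$ has length $O(L^2d_0^2)$ and is $O(Lq)$-sparse. The matrix of $\varphi_{ij}$ has row and column weights $O(L^4q)$.
\item[B4)] Every cycle of $\mc B_{ij}$ of the type of $j$ and of weight at most $d_0^2$ is equivalent to some $\varphi_{ij}(t)$, where $t$ has at most $\kappa$ nonzero rows if $i+j>0$, and at most $\kappa$ nonzero columns if $i+j<0$.
\end{itemize}
\end{proposition}
\begin{proof}
Since $g_\ell(t)^T=g_{-\ell}(t^T)$, it suffices to treat $i+j>0$. We take $j$ even. For odd $j$ the argument is the same with $X,Q,V$ replaced by $Z,P,U$, and the weight count is simpler because $I$ replaces $M^T$.

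B1 follows from \eqref{Eq:pairing}, $PQ^T=M$ and $V\Theta_X\Theta_Z^TU^T={M'}^T$. For B2, $tVU^T=0$ implies $tV=0$.

For B3, the two factors have lengths $102a$ and $2b$, both $O(Lq)$. The matrix of $\varphi_{ij}$ is $Q\otimes V\Theta_X$, apart from zero columns. By G1, the rows of $M$ have weight at most $4L^3q/d_i$ and its columns at most $4L^3q/d_j$. So the row and column weights of $Q\otimes V\Theta_X$ are at most
\[
2b\Big(\frac{4L^3q}{d_j}+\frac{32a}{\kappa}\Big)\quad\text{and}\quad
\alpha_{-j}\Big(\frac{4L^3q}{d_i}+\frac{4\alpha_j}{\kappa}\Big).
\]
Since $i+j>0$, we have $b\le Ld_j$ and $\alpha_{-j}\le Ld_i$. Also $ab=\alpha_j\alpha_{-j}=L^2d_0^2\le512L^3q\kappa$ by \eqref{Eq:kappa}. Both weights are therefore $O(L^4q)$.

For B4, let $(u,u',u'')$ be an $X$-cycle of weight at most $d_0^2\le ab/6$, and let $u_F$ consist of the last $5N$ rows of $u$. By Proposition \ref{Prop:product} and H1, $u_F$ maps $Z$-cycles of $\mc E$ to $X$-cycles of $\mc F$. The latter form a GRS code of rate $3/5$, and $S_X(\mc E)$ is a GRS code of rate $1/4$. Moreover $ab/6\le5N\cdot2b/900$. By \eqref{Eq:split} and Proposition \ref{Prop:PS}, there is a set $T$ of at most $b/15$ columns outside which $u_F$ agrees with a matrix whose rows lie in $S_X(\mc E)$.

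Let $\mc Z$ be the space of $Z$-cycles of $\mc E$ that vanish on $T$. For $\zeta\in\mc Z$ we have $u_F\zeta=0$. Hence $u\zeta=(Q^T\tau,0)$ for some $\tau$ by H2, and $u\zeta=0$ by H3 if $\zeta$ is trivial. Thus each row of $u$ is orthogonal to all vectors of $S_Z(\mc E)$ that vanish on $T$. It is therefore the sum of an $X$-cycle of $\mc E$ and a vector supported on $T$. If the row has weight at most $b/4$, that cycle has weight at most $b/4+b/15<b/2$ and must be zero. Such a row is then orthogonal to all of $\mc Z$.

At most $a$ rows of $u$ have weight above $b/4$, and every $u\zeta$ with $\zeta\in\mc Z$ is supported on these rows. Since $\Gamma_j^T\tau$ is part of $Q^T\tau$, Proposition \ref{Prop:Gamma} shows that all the vectors $\tau$ above are supported on one set of at most $\kappa$ coordinates.

The code $S_Z(\mc E)$ takes all values on $T$, so the $\nu$th row of $\Theta_Z$ is equivalent to some $\zeta_\nu\in\mc Z$. Write $u\zeta_\nu=(Q^T\tau_\nu,0)$ and put $t=[\tau_1|\cdots|\tau_b]V^+$, where $V^+$ is a left inverse of $V$. Then $t$ has at most $\kappa$ nonzero rows, and $u+[Q|0]^TtV\Theta_X$ annihilates every $\zeta_\nu$. The $\zeta_\nu$ span the $Z$-cycles modulo trivial ones. By Proposition \ref{Prop:product}, $(u,u',u'')+\varphi_{ij}(t)$ is trivial.
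\end{proof}

\section{Quantum Codes of Small Redundancy}\label{Quantum}

\subsection{Codes over $\F$}
The coordinates of the code $\mc C$ are those of a $q\times q$ array together with those of all the blocks. Its checks are the checks of the blocks and, for each level $j$ and each matrix $t$ with a single entry 1, the vector
\[
\psi_j(t)=\big(g_j(t);\ \varphi_{ij}(t)\text{ on }\mc B_{ij}\text{ for all }i\not\equiv j\bmod2\big).
\]
This vector is zero on the other blocks and has the type of $j$. We extend $\psi_j$ linearly to all $t$. It is orthogonal to the block checks of the other type because each $\varphi_{ij}(t)$ is a cycle. If $i$ and $j$ have opposite parity, then $\psi_i(t')$ and $\psi_j(t)$ meet only on the array and on $\mc B_{ij}$, so they are orthogonal by B1. Hence $\mc C$ is a CSS code.

\begin{theorem}\label{Thm:qudit}
For large $q$ and $d_0$ as in \eqref{Eq:range}, the code $\mc C$ has length $q^2+O(L^4d_0^2)$, dimension at least $q^2-L^3d_0^2$, and minimum distance greater than $d_0^2/32$. It is $O(L^5q)$-sparse. The implied constants are absolute.
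\end{theorem}
\begin{proof}
There are at most $L^2$ blocks, which gives the length. The checks of a block have total rank at most its length, and each level adds $L^2d_0^2$ checks, which gives the dimension. On the array, a check has weight at most $4L^2q^2/d_0^2\le Lq$ and a coordinate lies in at most $4L^5$ checks, by G1. Each check meets at most $L$ blocks, so B3 gives the sparsity.

Now let $c$ be a cycle of either type with $|c|\le d_0^2/32$, and let $x$ be its part on the array. In the rest of the proof, $j$ runs over the levels of the same type as $c$, and $i$ over the other levels. The part of $c$ on $\mc B_{ij}$ is a cycle of that block. By B4 it is equivalent to $\varphi_{ij}(t_{ij})$, where $t_{ij}$ has at most $\kappa$ nonzero rows if $j>-i$, and at most $\kappa$ nonzero columns if $j<-i$. Put
\[
y_i=x+\sum_jg_j(t_{ij}).
\]
Since $c$ is orthogonal to every $\psi_i(t')$, B1 gives
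\begin{equation}\label{Eq:syndrome}
G_i\,y_i\,G_{-i}^T=0\quad\text{for every }i.
\end{equation}
This situation is unchanged if $x$ and all the $t_{ij}$ are transposed and all levels are negated.

\emph{Step 1.} We show that for $i\le0$:
\begin{itemize}
\item[(a)] $G_iy_i=0$;
\item[(b)] $x+\sum_{j>-i}g_j(t_{ij})$ has at most $d_{-i-2}$ nonzero columns.
\end{itemize}

First, (a) implies (b). Mark a column if $x$ has weight above $d_i$ there, or if some $g_j(t_{ij})$ with $j<-i$ is nonzero there. By G1 and \eqref{Eq:kappa}, the number of marked columns is at most
\[
\frac{d_0^2}{32d_i}+\sum_{j<-i}\frac{2\kappa Lq}{d_{-j}}\le\frac{d_{-i}}{32}+\frac{d_{-i}}{128}\le d_{-i-2}.
\]
An unmarked column of the matrix in (b) equals that column of $y_i$. It is $i$-admissible, since each $t_{ij}$ with $j>-i$ has at most $\kappa$ nonzero rows. It is therefore zero by (a) and G2.

Next we prove (a) by induction on $i$. By \eqref{Eq:syndrome} and G2, it is enough to show that every vector in the row space of $y_i$ is $(-i)$-admissible. For the least $i$ this is automatic, as $d_{-i}\ge q$. For larger $i$, statement (b) at level $i-2$ writes $y_i$ as the sum of
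\begin{itemize}
\item a matrix with at most $d_{-i}$ nonzero columns,
\item terms $g_j(\cdot)$ with $j>-i$, and
\item the terms $g_j(t_{ij})$ with $j<-i$.
\end{itemize}
A term of the second kind has its rows in the row space of $G_{-j}$, where $-j<i\le-i$. A term of the third kind has its rows in the span of at most $\kappa$ fixed rows of $G_{-j}$. This gives admissibility and completes the induction.

By transposition, for $i\ge0$:
\begin{itemize}
\item[(a$'$)] $y_iG_{-i}^T=0$;
\item[(b$'$)] $x+\sum_{j<-i}g_j(t_{ij})$ has at most $d_{i-2}$ nonzero rows.
\end{itemize}

\emph{Step 2.} We show that
\begin{equation}\label{Eq:x}
x=\sum_jg_j(t_j),
\end{equation}
where $t_j$ has at most $\kappa$ nonzero rows for $j>0$ and at most $\kappa$ nonzero columns for $j<0$. There are two cases.

$A)$ The levels $i$ are even. By (b$'$) at $i=0$, and since each $t_{0j}$ with $j>0$ has at most $\kappa$ nonzero rows, the columns of $y_0$ are $0$-admissible. Then $y_0=0$ by (a) and G2, and we take $t_j=t_{0j}$.

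$B)$ The levels $i$ are odd. Take $t_j=t_{-1,j}$ for $j\ne0$, and put
\[
x'=x+\sum_{j\ne0}g_j(t_j)=y_{-1}+g_0(t_{-1,0}).
\]
By (b$'$) at $i=1$, and since each $t_j$ with $j\ge2$ has at most $\kappa$ nonzero rows, every vector in the column space of $x'$ is $(-1)$-admissible. So $G_{-1}$ is injective on that space, and $x'$ has the same row space as $G_{-1}x'$. By (a), $G_{-1}x'=G_{-1}g_0(t_{-1,0})$. Hence $x'=zG_0$ for a matrix $z$ with at most $\kappa$ nonzero columns.

Now let $\pi\in\ker G_0$. Then $\pi^Tg_0(t_{1,0})=0$, so
\[
\pi^Ty_1=(\pi^Tz)G_0+\sum_{j\ne0}\pi^TG_j^T(t_j+t_{1j})\,G_{-j}.
\]
On the right, the coefficient vector of each $G_\ell$ with $\ell\ge0$ has weight at most $2\kappa$. The vector is thus $(-1)$-admissible, and it is zero by (a$'$) at $i=1$ and G2. By G3, $\pi^Tz=0$. As this holds for all $\pi\in\ker G_0$, we have $z=G_0^Tt_0$ for some $t_0$, which proves \eqref{Eq:x}.

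\emph{Step 3.} Put $\delta_{ij}=t_j+t_{ij}$. The cycle $c+\sum_j\psi_j(t_j)$ vanishes on the array and is equivalent to $\varphi_{ij}(\delta_{ij})$ on $\mc B_{ij}$. It remains to show that $\varphi_{ij}(\delta_{ij})=0$, and by transposition we may assume $i\le0$. By (a) and \eqref{Eq:x},
\[
\sum_j(G_iG_j^T\delta_{ij})\,G_{-j}=0.
\]
For $j<0$ the matrix $\delta_{ij}$ has at most $2\kappa$ nonzero columns. Applying G3 to each row gives $G_iG_j^T\delta_{ij}=0$ for all $j$. If $i+j<0$, then $\varphi_{ij}(\delta_{ij})=0$ by B2. If $i+j>0$, then $j>0$, so each column $\tau$ of $\delta_{ij}$ has weight at most $2\kappa$. Then $G_j^T\tau=0$ by G2, and $\tau=0$ by G3. Hence $c$ is trivial.
\end{proof}

\subsection{Binary Codes of Every Length}
The logarithmic factors in the check weight can be moved into the redundancy by placing several shorter codes side by side.

\begin{theorem}\label{Thm:main}
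For every sufficiently large $n$ and every $D$ with $\sqrt n\le D<n/\log^{17}n$, there is a binary CSS code of length $n$, minimum distance at least $D$, and dimension
\[
K\ge n-D\log^{17}n,
\]
in which every check has weight at most $\sqrt n$ and every qubit lies in at most $\sqrt n$ checks.
\end{theorem}
\begin{proof}
Put $m=\lceil\log n\rceil$, $\Delta=\frac12D\log^{17}n<n/2$, and $J=\lceil A\log^{11}n\rceil$ for a constant $A\ge1$. Let
\[
q=\Big\lfloor\sqrt{(n-\Delta)/(Jm)}\Big\rfloor=\Theta\big(\sqrt{n/A}\,/\log^6n\big),
\]
so that $2^m\ge q^2$. Let $d_0$ be the least power of 4 with $d_0^2\ge32D$, so that $d_0^2\le512D$. Then $Lq=o(\sqrt n)$ and $Ld_0=O(\sqrt n/\log^{7.5}n)=o(q)$. Hence \eqref{Eq:range} holds for large $n$.

Convert the code of Theorem \ref{Thm:qudit} to a binary code and take $J$ disjoint copies. The result has distance at least $D$. It is $w$-sparse with $w=O(mL^5q)=O(\sqrt{n/A})$, and we fix $A$ so that $w\le\sqrt n/2$. Its length is
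\[
Jm\big(q^2+O(L^4d_0^2)\big)\le n-\Delta+O(D\log^{16}n)\le n.
\]
Its dimension is at least $Jm(q^2-L^3d_0^2)$, which is at least
\[
n-\Delta-O(\sqrt n\log^6n)-O(D\log^{15}n)\ge n-2\Delta.
\]
Finally, add qubits with one $Z$-check of weight 1 each until the length is $n$. This changes neither the dimension nor the distance.
\end{proof}

Together with \eqref{Eq:lower}, the theorem determines the best possible redundancy up to the logarithmic factor. For large $n$ and $2\le D<n/\log^{17}n$, the least redundancy of a binary stabilizer code with $K\ge1$, distance at least $D$ and check weight at most $\sqrt n$ lies between
\[
\max(D,\sqrt n)\quad\text{and}\quad\max(D,\sqrt n)\log^{17}n.
\]

At the length $n=4^s+2^s+2$ of \eqref{Eq:plane}, our checks are lighter than those of the plane code, since $\sqrt n<2^s+2$. Keeping the distance $2^s+2$, the redundancy drops from $2\cdot3^s+2$ to $O(2^ss^{17})$. Keeping the dimension instead, the distance grows from $2^s+2$ to $\Omega(3^s/s^{17})$. In addition, no qubit lies in more than $\sqrt n$ checks, whereas the appended qubit of the plane code lies in all of them.

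\begin{table*}[!t]
\centering
\begin{tabular}{|l|c|c|c|}\hline
\textbf{Code} & \textbf{Check Weight} & \textbf{Minimum Distance} & \textbf{Redundancy} $n-K$\\ \hline\hline
Projective plane codes \cite{Far12} & about $\sqrt n$ & order $\sqrt n$ & $\Theta(n^{\log_43})$\\ \hline
Good quantum LDPC codes \cite{PK22,LZ22,MSTW26} & $O(1)$ & $\Theta(n)$ & $\Theta(n)$\\ \hline
Products of two codes of length $\sqrt n$ \cite{BH14,GG24} & $O(\sqrt n)$ & $D$ & $\Omega(\sqrt{nD})$\\ \hline
Theorem \ref{Thm:main} & $\le\sqrt n$ & any $D\ge\sqrt n$ in its range & $\le D\log^{17}n$\\ \hline
Any stabilizer code, by \eqref{Eq:lower} & $\le\sqrt n$ & $D\ge2$ & $\ge2\max(D-1,\sqrt n)$\\ \hline
\end{tabular}
\caption{Parameters of sparse quantum codes of length $n$}\label{Tab:summary}
\end{table*}

\section{Conclusion}
Table \ref{Tab:summary} compares the new codes with earlier ones. For distances of at least $\sqrt n$, restricting the checks to weight $\sqrt n$ costs at most a polylogarithmic factor in redundancy, even when the distance is far larger than the check weight.

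The gain is asymptotic. The constants and the exponent 17 have not been optimized, and no advantage over the plane codes is claimed at practical lengths. The matrices $G_\ell$ and $\Gamma_\ell$ are chosen at random, and no efficient decoder is given. Like the plane codes, these codes have checks of growing weight, which \eqref{Eq:lower} makes unavoidable when the rate tends to 1. That bound shows that the weight $\sqrt n$ is optimal up to logarithmic factors at redundancy $\sqrt n\log^{17}n$. For larger $D$ it leaves open whether the same redundancy can be reached with checks of weight close to $n/D$.

\end{document}
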